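\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{braket}

\begin{document}
\title{Exact angular momentum spectra of entangled photons in moving frames and quantum-limited measurement of Lorentz factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The orbital angular momentum (OAM) correlations of entangled photons were recently proposed as a measure of the Lorentz factor $\gamma$ of two comoving detectors, using a model of length-contracted holograms. Here we treat the problem with the exact Lorentz transformation of the Maxwell field and with two independent velocities. We obtain a normalised joint spectrum in closed form. Its lowest moments give the Lorentz factors of both detectors and of their relative motion. For comoving detectors and any source of definite total angular momentum, the error after $\nu$ pairs and the spectral width obey $\Delta\gamma\,\Delta\ell\geq(\gamma^2-1)/(2\sqrt\nu)$, whatever measurement is used. We construct entangled pairs of finite energy whose spectra reach this limit. For one family, a sample mean reaches it at every speed, even with a single pair. For another, with angular momentum $L$, the limiting variance is $(\gamma^2-1)/[2\nu(L^2-2)]$, whereas the contracted-hologram spectrum cannot give less than $\gamma^2/(2\nu)$. Among pure pairs of finite energy and definite angular momentum, optimality across all speeds requires entanglement.
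\end{abstract}

\maketitle

\section{Introduction}
\noindent A helical wavefront gives each photon a quantised orbital angular momentum (OAM) \cite{allen}, and photon pairs can be entangled over many of its values \cite{mair}. Because the OAM has no upper bound, it can act as a gain in measurements of angles \cite{gears} and of rotation rates \cite{lavery}.

OAM also responds to uniform motion. A transverse boost deforms a vortex, displaces its centroid and multiplies its mean angular momentum by the Lorentz factor $\gamma$ \cite{bliokhnori,smirnova,bliokh26}. These results concern field profiles and mean values. Nothlawala \textit{et al.} \cite{source} turned to the joint spectrum of an entangled pair. They represented two comoving detectors by length-contracted holograms and found
\begin{equation}
P_{\ell_A\ell_B}\propto q^{|\ell_A+\ell_B|},\qquad q=\frac{\gamma-1}{\gamma+1},
\label{eq:old}
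\end{equation}
for even $\ell_A+\ell_B$, and zero otherwise. They then recovered $\gamma$ from this spectrum in a laboratory emulation. Mahdavifar \cite{mahdavifar} studied the same model numerically with one detector at rest.

The model leaves three questions open. Its detection states are not orthogonal and it omits aberration and the Doppler shift, so it does not say what distribution of angular momentum a moving observer finds. It has not been solved for two independent velocities. Finally, it is not known how precise the method can be, or whether it needs entanglement.

Here we answer these questions without a paraxial or low-speed approximation. We derive exact spectra, extract three Lorentz factors from one of them, and construct photon pairs for which an OAM measurement is as precise as any measurement can be.

Our tools are the discrete series of SU(1,1) \cite{bargmann} and its coherent states, whose negative binomial statistics are well known \cite{perelomov}. The modes we use are analogous to Landau levels on the hyperbolic plane \cite{comtet}, and our pair states contain a factor of Laughlin's type \cite{laughlin}. Estimation on SU(1,1) has been studied for squeezing \cite{squeeze}, and real amplitudes are a known route to optimal measurements \cite{real}. What we add is the realisation of this structure by Lorentz boosts of Maxwell photons, and its consequences for measuring motion.

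\section{Theory}
\subsection{Concept}
We keep the arrangement of Ref.~\cite{source} and set $\hbar=c=1$. Charlie emits two distinguishable photons in a state $\ket\Psi$ of definite total angular momentum $L$ about the $z$ axis. Alice and Bob move across this axis with speeds $\beta_{A,B}=\tanh\eta_{A,B}$, in directions with azimuths $\alpha_{A,B}$. Their detection axes are parallel to Charlie's and coincide with it at $t=0$. We write $\delta=\alpha_A-\alpha_B$, so that their relative Lorentz factor is
\begin{equation}
\gamma_{AB}=\gamma_A\gamma_B(1-\beta_A\beta_B\cos\delta).
\label{eq:rel}
\end{equation}

Each observer measures the generator $J$ of rotations about the detection axis in his or her rest frame. For paraxial light, $J$ is the vortex charge plus the helicity. It remains well defined when spin and orbit are coupled, and we refer to its integer eigenvalue $\ell$ as the OAM.

A moving observer assigns to a photon $\ket\psi$ the state $U\ket\psi$, where
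\begin{equation}
U=e^{\eta X},\qquad X=\tfrac12\left(e^{i\alpha}K_--e^{-i\alpha}K_+\right).
\label{eq:U}
\end{equation}
The operators $K_\pm=K_\mp^\dagger$ are the circular components of the transverse boost generator. They satisfy $[J,K_\pm]=\pm K_\pm$ and $[K_-,K_+]=2J$. If $\Pi_\ell$ projects onto $J=\ell$, the joint spectrum is
\begin{equation}
P_{\ell_A\ell_B}=\left\|(\Pi_{\ell_A}U_A\otimes\Pi_{\ell_B}U_B)\Psi\right\|^2 ,
\end{equation}
which sums to one. We assume throughout that the generators have finite second moments in $\ket\Psi$.

Longitudinal motion needs no separate treatment. Any velocity is reached by a transverse boost followed by a boost along $z$, and the latter commutes with $J$. For such frames all our formulas hold with $\beta$ equal to the transverse speed.

\subsection{Velocity-dependent OAM Measurement Probabilities}
We label a plane wave by $k_z$ and by the point
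\begin{equation}
\zeta=\frac{k_x+ik_y}{\omega+|k_z|}
\label{eq:zeta}
\end{equation}
of the unit disc. The two helicity amplitudes of a photon are then the components of a one-form $f\,d\zeta+\tilde f\,d\bar\zeta$. A transverse boost preserves $k_z$ and acts by the substitution
\begin{equation}
\zeta\to T_a(\zeta)=\frac{\zeta+a}{1+\bar a\zeta},\qquad a=e^{i\alpha}\tanh\frac\eta2
\label{eq:mobius}
\end{equation}
(see Supplementary Sec.~I). Note that $|a|^2=q$. Each photon is given a fixed normalised profile in $k_z$ with bounded support, which we omit from the notation. The two supports are disjoint, so the photons are distinguishable.

The vortex modes
\begin{equation}
\ket m=\sqrt m\,\zeta^{m-1}d\zeta,\quad \ket{-m}=\sqrt m\,\bar\zeta^{m-1}d\bar\zeta ,
\label{eq:modes}
\end{equation}
with $m\geq1$, are orthonormal exact solutions of Maxwell's equations. Since $T_a$ is holomorphic, a boost mixes them only among themselves. Nothing leaks into other radial modes or into the other helicity.

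Consider the anticorrelated state
\begin{equation}
\ket{\Psi_\tau}=\sqrt{1-\tau^2}\sum_{m\geq1}\tau^{m-1}\ket m_A\ket{-m}_B ,
\label{eq:state}
\end{equation}
with real $\tau$, $0<|\tau|<1$, and mean OAM $\bar\ell=1/(1-\tau^2)$ in Alice's arm. Let $a$ and $b$ be the boost parameters of Alice and Bob, and put
\begin{gather}
p=\frac{\bar a-\tau\bar b}{1-\tau a\bar b},\qquad r=\frac{b-\tau a}{1-\tau a\bar b},\nonumber\\
\sigma=\frac{(1-|a|^2)(1-|b|^2)}{(1-\tau a\bar b)^2}.
\end{gather}
For any two velocities, the joint spectrum is (Supplementary Sec.~II)
\begin{multline}
P_{m,-n}=\frac{1-\tau^2}{mn}\\
\times\Bigg|\sum_{j=1}^{\min(m,n)}j\binom mj\binom nj\tau^{j-1}\sigma^jp^{m-j}r^{n-j}\Bigg|^2
\label{eq:joint}
\end{multline}
for $m,n\geq1$. All other outcomes have probability zero. When Alice finds $\ell_A=1$, Bob's spectrum is
\begin{equation}
P_{-n|1}=n\,(1-|r|^2)^2\,|r|^{2(n-1)} .
\end{equation}
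As $\tau\to1$, $|r|^2$ tends to $(\gamma_{AB}-1)/(\gamma_{AB}+1)$. The ratio in Eq.~\eqref{eq:old} thus reappears, now with the relative Lorentz factor and without the parity rule.

The modes \eqref{eq:modes} are normalisable, but their mean energy diverges logarithmically at grazing angles. A smooth aperture that passes $|\zeta|\leq R$ removes the divergence. It changes the probability of any event by at most $[2\bar\ell(1-R^2)]^{1/2}$, uniformly in both velocities.

A second family has finite energy from the outset. Let $\xi$ be the disc coordinate of Bob's photon. For an integer $M\geq2$, define
\begin{equation}
\ket{\Phi_{M,M}}\propto(\zeta-\xi)^{M-2}\,w\!\left(\left|\frac{\zeta-\xi}{1-\zeta\bar\xi}\right|\right)d\zeta\otimes d\xi ,
\label{eq:pair}
\end{equation}
where $w\not\equiv0$ is any real smooth function with compact support in $(0,1)$. This is a vortex in the relative direction of the two photons, and its total OAM is $M$. For $L=M+n>M$, we define $\ket{\Phi_{M,L}}$ by multiplying Eq.~\eqref{eq:pair} by
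\begin{equation}
H_n=\sum_{j=0}^n\binom{M+j-1}{j}\binom{M+n-j-1}{n-j}\zeta^j\xi^{n-j}
\label{eq:H}
\end{equation}
and normalising. All these states have finite mean energy. Comoving observers who receive $\ket{\Phi_{L,L}}$ find the sum $\ell=\ell_A+\ell_B\geq L$ with probability
\begin{equation}
P_\ell=\binom{\ell+L-1}{\ell-L}\left(\frac2{\gamma+1}\right)^{2L}\left(\frac{\gamma-1}{\gamma+1}\right)^{\ell-L},
\label{eq:nb}
\end{equation}
whatever the function $w$ and the direction of motion.

\subsection{Broadening of the Spectrum}
The lowest moments have the same form for every source. Let $\langle\cdot\rangle_0$ denote an expectation value in Charlie's frame, and define the source constants
\begin{align}
\kappa_A&=\tfrac14\langle K^A_+K^A_-+K^A_-K^A_+\rangle_0,\nonumber\\
\chi&=\tfrac12\langle K_+^AK_-^B\rangle_0 .
\end{align}
Then (Supplementary Sec.~III)
\begin{align}
\langle\ell_A\rangle&=\gamma_A\langle J_A\rangle_0,\nonumber\\
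\langle\ell_A^2\rangle&=\gamma_A^2\langle J_A^2\rangle_0+(\gamma_A^2-1)\kappa_A,\label{eq:moments}\\
\langle\ell_A\ell_B\rangle&=\gamma_A\gamma_B\left[\langle J_AJ_B\rangle_0+\beta_A\beta_B\,{\rm Re}(\chi e^{-i\delta})\right],\nonumber
\end{align}
and likewise for Bob. For comoving observers, the sum $\ell$ has
\begin{equation}
\langle\ell\rangle=\gamma L,\qquad \Delta\ell^2=(\gamma^2-1)\,\kappa ,
\label{eq:width}
\end{equation}
where $\kappa$ is formed from $K_\pm=K_\pm^A+K_\pm^B$. The law for the mean is that of Refs.~\cite{bliokhnori,smirnova}.

The width is therefore proportional to $\gamma\beta$ for every source. Equation~\eqref{eq:old} has width $\gamma\beta^2/\sqrt2$. It describes projections with contracted holograms, as emulated in Ref.~\cite{source}, but it cannot be the distribution of angular momentum in the moving frame.

The width also has lower bounds:
\begin{equation}
\kappa\geq\frac{|L|}2\ \ \text{(all states)},\qquad \kappa\geq\frac{L^2}4\ \ \text{(separable)}.
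\label{eq:kbounds}
\end{equation}
The state $\ket{\Phi_{L,L}}$ attains the first, and so has the narrowest spectrum possible at given $L$.

\subsection{Extracting the Lorentz factors}
Whenever $\chi$ is real and nonzero, Eqs.~\eqref{eq:rel} and \eqref{eq:moments} can be inverted:
\begin{align}
\gamma_A^2&=\frac{\langle\ell_A^2\rangle+\kappa_A}{\langle J_A^2\rangle_0+\kappa_A},\qquad
\gamma_B^2=\frac{\langle\ell_B^2\rangle+\kappa_B}{\langle J_B^2\rangle_0+\kappa_B},\nonumber\\
\gamma_{AB}&=\gamma_A\gamma_B-\frac{\langle\ell_A\ell_B\rangle-\gamma_A\gamma_B\langle J_AJ_B\rangle_0}{\chi}.
\label{eq:extract}
\end{align}
Both $\ket{\Psi_\tau}$ and the finite-energy state $\ket{\Phi_{L,L}}$ meet this condition. For $\ket{\Psi_\tau}$ one can use the simpler relations $\gamma_A=\langle\ell_A\rangle/\bar\ell$, $\gamma_B=-\langle\ell_B\rangle/\bar\ell$ and
\begin{equation}
\gamma_{AB}=\frac{\langle\ell_A\ell_B\rangle-(1+\tau+\tau^2)\langle\ell_A\rangle\langle\ell_B\rangle}{\tau\bar\ell^{\,2}} .
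\label{eq:gAB}
\end{equation}
Alice and Bob need no common azimuthal reference for this. They do need entanglement. A separable state of definite $L$ is a mixture of products of OAM eigenstates, and its joint spectrum is independent of $\delta$.

\section{Results and Discussion}
We now ask how precisely comoving observers can find $\gamma$ from $\nu$ independent pairs. The quantum Cram\'er--Rao bound \cite{qcrb} states that every unbiased estimator, based on any measurement, has variance
\begin{equation}
\Delta\gamma^2\geq\frac{\gamma^2-1}{\nu F_Q}.
\label{eq:qcrb}
\end{equation}
Here $F_Q$ is the quantum Fisher information for the rapidity, and $\gamma^2-1=(d\gamma/d\eta)^2$. We have $F_Q\leq4\kappa$, with equality for pure states. Combining this with Eq.~\eqref{eq:width} gives
\begin{equation}
\Delta\gamma\;\Delta\ell\geq\frac{\gamma^2-1}{2\sqrt\nu}.
\label{eq:ur}
\end{equation}
The OAM broadening thus limits every way of measuring $\gamma$ with these photons. This includes measurements of frequency or direction, and joint measurements on all the pairs.

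The limit is reached in two senses. First, for $\ket{\Phi_{L,L}}$, take the sample mean of $(\ell_A+\ell_B)/L$. By Eq.~\eqref{eq:nb} it is unbiased and has variance $(\gamma^2-1)/(2L\nu)$, while $\Delta\ell^2=L(\gamma^2-1)/2$. Equation~\eqref{eq:ur} is then an equality at every speed and for every $\nu\geq1$. No prior estimate of the speed or direction is needed.

Second, for every $\ket{\Phi_{M,L}}$ and every $\ket{\Psi_\tau}$, the Fisher information $F$ of the OAM spectrum equals $F_Q$ (Supplementary Sec.~IV):
\begin{equation}
F=F_Q=\begin{cases}2(L^2-M^2+M)&\text{for }\ket{\Phi_{M,L}},\\[2pt] 4\bar\ell^{\,2}(1-\tau)^2&\text{for }\ket{\Psi_\tau}.\end{cases}
\label{eq:F}
\end{equation}
This holds at all speeds outside a countable set, at which some amplitude passes through zero. For large $\nu$, the bound \eqref{eq:qcrb} is then approached arbitrarily closely. With $M=2$ the error falls as $1/L$, so OAM acts as a gain for velocity, as it does for angle.

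If Alice and Bob move along one line at different speeds, the spectrum of $\ket{\Psi_\tau}$ is optimal for both signed rapidities at once. For almost all pairs of rapidities, the Fisher matrices are
\begin{equation}
\mathbf F=\mathbf F_Q=2\bar\ell^{\,2}\begin{pmatrix}1+\tau^2&-2\tau\\-2\tau&1+\tau^2\end{pmatrix}.
\label{eq:Fmatrix}
\end{equation}

\begin{table}[t]
\caption{Variance of the estimated Lorentz factor for comoving observers. The last three entries are the quantum limits of the respective states.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Scheme&$\nu\,\Delta\gamma^2$&Status\\ \hline
Eq.~\eqref{eq:old}&$\geq\gamma^2/2$&lower bound\\
$\ket{\Phi_{L,L}}$&$(\gamma^2-1)/(2L)$&exact for all $\nu$\\
$\ket{\Phi_{2,L}}$&$(\gamma^2-1)/(2L^2-4)$&large $\nu$\\
$\ket{\Psi_\tau}$&$(\gamma^2-1)/[4\bar\ell^{\,2}(1-\tau)^2]$&large $\nu$
\end{tabular}
\end{ruledtabular}
\end{table}

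The spectrum \eqref{eq:old} has no such gain. It gives $\Delta\gamma^2\geq\gamma^2/(2\nu)$ however many modes are entangled, even if only detected pairs are counted (Supplementary Sec.~V). Table~\ref{tab} shows that $\ket{\Phi_{2,L}}$ lowers the variance by a factor of at least $(L^2-2)/\beta^2$. At $L=20$ this factor is at least 398, and it grows without bound at low speed. Supplementary Sec.~V also solves the hologram model itself for unequal velocities, including the case treated numerically in Ref.~\cite{mahdavifar}.

Entanglement is essential for optimality at finite energy. If a single photon of definite OAM has $F=F_Q$ at almost all speeds in some interval $0<\eta<\eta_0$, it must be in one of the modes \eqref{eq:modes}, so its mean energy is infinite. The same is then true of each photon in a product state of definite $L$. The entangled states $\ket{\Phi_{M,L}}$ escape this restriction.

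These results are analytical and assume ideal, lossless detection. The OAM sorters must accept the aberrated and Doppler-shifted light and resolve values of order $\gamma L$ or $\gamma\bar\ell$. Their axes must be aligned as stated, since an unknown tilt or offset also changes the spectrum. We have not designed a source for these states. We claim optimality only for collinear velocities, although Eqs.~\eqref{eq:joint} and \eqref{eq:extract} hold for all directions.

\section{Conclusion}
We have derived exact OAM spectra of entangled photons for observers moving with independent velocities, and shown that one joint spectrum determines $\gamma_A$, $\gamma_B$ and $\gamma_{AB}$. For comoving observers, the width of the spectrum sets a sharp limit on any measurement of the Lorentz factor. Entangled pairs of finite energy reach this limit with a fixed local measurement, and their error can fall in inverse proportion to their angular momentum.

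\begin{thebibliography}{99}
\bibitem{allen} L. Allen, M. W. Beijersbergen, R. J. C. Spreeuw, and J. P. Woerdman, Phys. Rev. A \textbf{45}, 8185 (1992).
\bibitem{mair} A. Mair, A. Vaziri, G. Weihs, and A. Zeilinger, Nature \textbf{412}, 313 (2001).
\bibitem{gears} V. D'Ambrosio \textit{et al.}, Nat. Commun. \textbf{4}, 2432 (2013).
\bibitem{lavery} M. P. J. Lavery, F. C. Speirits, S. M. Barnett, and M. J. Padgett, Science \textbf{341}, 537 (2013).
\bibitem{bliokhnori} K. Y. Bliokh and F. Nori, Phys. Rev. Lett. \textbf{108}, 120403 (2012); Phys. Rev. A \textbf{86}, 033824 (2012).
\bibitem{smirnova} D. A. Smirnova, V. M. Travin, K. Y. Bliokh, and F. Nori, arXiv:1711.03255.
\bibitem{bliokh26} K. Y. Bliokh, arXiv:2605.01932.
\bibitem{source} F. Nothlawala, K. Dekkers, M. Mahdavifar, J. Leach, A. Forbes, and I. Nape, arXiv:2508.01716.
\bibitem{mahdavifar} M. Mahdavifar, arXiv:2509.22385.
\bibitem{bargmann} V. Bargmann, Ann. Math. \textbf{48}, 568 (1947). For discrete series in tensor products, see J. Repka, Am. J. Math. \textbf{100}, 747 (1978).
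\bibitem{perelomov} A. Perelomov, \textit{Generalized Coherent States and Their Applications} (Springer, 1986).
\bibitem{comtet} A. Comtet and P. J. Houston, J. Math. Phys. \textbf{26}, 185 (1985).
\bibitem{laughlin} R. B. Laughlin, Phys. Rev. Lett. \textbf{50}, 1395 (1983).
\bibitem{squeeze} G. Chiribella, G. M. D'Ariano, and M. F. Sacchi, arXiv:quant-ph/0601103; S. Du, S. Liu, F. E. S. Steinhoff, and G. Vitagliano, arXiv:2412.19119.
\bibitem{real} H. F. Hofmann, Phys. Rev. A \textbf{79}, 033822 (2009); J. Miyazaki and K. Matsumoto, Quantum \textbf{6}, 665 (2022).
\bibitem{qcrb} C. W. Helstrom, \textit{Quantum Detection and Estimation Theory} (Academic, 1976); S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{poulsen} N. S. Poulsen, J. Funct. Anal. \textbf{9}, 87 (1972).
\bibitem{lehmann} E. L. Lehmann and G. Casella, \textit{Theory of Point Estimation}, 2nd ed. (Springer, 1998), Chap.~6.
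\bibitem{chernoff} P. R. Chernoff, J. Funct. Anal. \textbf{12}, 401 (1973).
\bibitem{donnelly} H. Donnelly, Manuscripta Math. \textbf{33}, 365 (1981).
\end{thebibliography}

\pagebreak
\widetext
\begin{center}
\textbf{\large Supplementary information}
\end{center}
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Coordinate transformation}
A one-photon state is an amplitude $A_\mu(k)$ on the forward light cone with $k^\mu A_\mu=0$, defined up to multiples of $k_\mu$. Its squared norm is proportional to $\int A^*_\mu A^\mu\,d^3k/\omega$, in signature $(-,+,+,+)$. Outside the null set $k_z=0$, we fix the gauge by $A_z=0$. Transverse boosts and rotations about $z$ preserve both $k_z$ and this gauge.

The vector $u=(\omega,k_x,k_y)/|k_z|$ lies on the unit hyperboloid, and $d^3k/\omega=|k_z|\,dk_z\,dS$, where $dS$ is the invariant area element. The Lorenz condition becomes $u^\mu A_\mu=0$. At each $k_z$, the amplitude is therefore a one-form on the hyperboloid, and it transforms as such.

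Equation~\eqref{eq:zeta} is the stereographic projection of the hyperboloid onto the Poincar\'e disc, with metric $4|d\zeta|^2/(1-|\zeta|^2)^2$. Orientation-preserving isometries of the disc are M\"obius maps. A boost along $x$ sends the point $\zeta=\tanh(s/2)$ to $\zeta'=\tanh[(s-\eta)/2]$, so $\zeta=T_a(\zeta')$. A rotation extends this to any direction. In two dimensions the norm of a one-form does not depend on the conformal factor. Hence
\begin{equation}
\|f\,d\zeta+\tilde f\,d\bar\zeta\|^2=\int_{|\zeta|<1}\left(|f|^2+|\tilde f|^2\right)\frac{d^2\zeta}{\pi},\qquad
(U_af)(\zeta)=\frac{1-|a|^2}{(1+\bar a\zeta)^2}\,f(T_a(\zeta)),
\label{eq:action}
\end{equation}
and $\tilde f$ transforms with the conjugate prefactor. The photon energy is
\begin{equation}
\omega=|k_z|\,\frac{1+|\zeta|^2}{1-|\zeta|^2}.
\label{eq:energy}
\end{equation}
Thus Eq.~\eqref{eq:action} includes aberration, the Doppler shift and the Wigner phase.

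Expanding $U_a=1+aK_--\bar aK_++\dots$ and writing $\partial=\partial/\partial\zeta$, we find on the component $f$
\begin{equation}
K_-=\partial-\bar\zeta^2\bar\partial,\qquad K_+=\zeta^2\partial+2\zeta-\bar\partial,\qquad J=\zeta\partial-\bar\zeta\bar\partial+1 .
\label{eq:gens}
\end{equation}
Complex conjugation of one-forms commutes with $U_a$. It sends $K_\pm\to-K_\mp$ and $J\to-J$, which gives the action on $\tilde f$. Substituting Eq.~\eqref{eq:gens} into the Casimir operator yields
\begin{equation}
C=\tfrac12(K_+K_-+K_-K_+)-J^2=K_+K_-+J-J^2,\qquad Cf=-\partial\left[(1-|\zeta|^2)^2\,\bar\partial f\right].
\label{eq:casimir}
\end{equation}
This is the Hodge Laplacian on one-forms. In particular, $C\geq0$ for a single photon. Smooth forms of compact support are dense and invariant under the group, so they form a common core for the generators \cite{poulsen}. The identities and inequalities below therefore extend to all states with finite second moments.

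\section{Joint Probabilities}
\subsection{Rest Frame Case}
Equations~\eqref{eq:action} and \eqref{eq:gens} show that the modes \eqref{eq:modes} are orthonormal, with $J\ket{\pm m}=\pm m\ket{\pm m}$ and
\begin{equation}
K_+\ket m=\sqrt{m(m+1)}\ket{m+1},\qquad K_-\ket{-m}=-\sqrt{m(m+1)}\ket{-m-1},\qquad C\ket{\pm m}=0 .
\label{eq:ladder}
\end{equation}
Observers at rest find $P_{m,-n}=(1-\tau^2)\tau^{2m-2}\delta_{mn}$. Summing the series \eqref{eq:state} gives
\begin{equation}
\ket{\Psi_\tau}=\sqrt{1-\tau^2}\;\frac{d\zeta\otimes d\bar\xi}{(1-\tau\zeta\bar\xi)^2}.
\label{eq:kernel}
\end{equation}

By Eq.~\eqref{eq:energy}, each mode has infinite mean energy. The probability of $|\zeta|>R$ in $\ket{\pm m}$ is $1-R^{2m}\leq m(1-R^2)$. Let $0\leq S\leq1$ be a two-photon aperture function with compact support, equal to one when $|\zeta|,|\xi|\leq R$. The normalised transmitted state has finite mean energy. Its fidelity with $\ket{\Psi_\tau}$ is
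\begin{equation}
\langle S\rangle_0^2/\langle S^2\rangle_0\geq\langle S\rangle_0\geq1-2\bar\ell(1-R^2).
\end{equation}
The trace distance between the two states is thus at most $[2\bar\ell(1-R^2)]^{1/2}$, and boosts do not change it.

\subsection{Relativistic Case}
To pass to the observers' frames, substitute $\zeta=(x+a)/(1+\bar ax)$ and $\bar\xi=(y+\bar b)/(1+by)$ in Eq.~\eqref{eq:kernel}. The result is $\sqrt{1-\tau^2}\,(1-|a|^2)(1-|b|^2)D^{-2}\,dx\otimes dy$, with
\begin{equation}
D=(1+\bar ax)(1+by)-\tau(x+a)(y+\bar b)=(1-\tau a\bar b)\left[(1+px)(1+ry)-\tau\sigma xy\right].
\end{equation}
The coefficients of $xy$ agree because $(\bar a-\tau\bar b)(b-\tau a)-(\bar ab-\tau)(1-\tau a\bar b)=\tau(1-|a|^2)(1-|b|^2)$. Near $x=y=0$, the transformed amplitude is therefore
\begin{equation}
\sqrt{1-\tau^2}\sum_{j\geq1}j\,\tau^{j-1}\sigma^j\,\frac{x^{j-1}}{(1+px)^{j+1}}\,\frac{y^{j-1}}{(1+ry)^{j+1}} .
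\end{equation}
The amplitude is holomorphic for $|x|,|y|<1$. Its overlap with $\ket m\ket{-n}$ is its Taylor coefficient of $x^{m-1}y^{n-1}$ divided by $\sqrt{mn}$. The coefficient of $x^{m-1}$ in $x^{j-1}(1+px)^{-j-1}$ is $\binom mj(-p)^{m-j}$, and similarly for $y$. The signs combine to $(-1)^{m+n}$, and Eq.~\eqref{eq:joint} follows.

\subsection{Pairs of Finite Energy}
Let $f_0$ be the normalised amplitude in Eq.~\eqref{eq:pair}, and let $\varrho$ be the argument of $w$. The quantity $\varrho$ is invariant under a common M\"obius map of $\zeta$ and $\xi$. Moreover,
\begin{equation}
T_a(\zeta)-T_a(\xi)=\frac{(1-|a|^2)(\zeta-\xi)}{(1+\bar a\zeta)(1+\bar a\xi)} .
\end{equation}
A common boost of both photons thus gives
\begin{equation}
U_af_0=\frac{(1-|a|^2)^M}{(1+\bar a\zeta)^M(1+\bar a\xi)^M}\,f_0=(1-q)^M\sum_{n\geq0}(-\bar a)^nf_n,\qquad f_n=H_nf_0 .
\label{eq:orbit}
\end{equation}
The series multiplying $f_0$ converges uniformly for $|\zeta|,|\xi|\leq1$. The vector $f_n$ has total OAM $M+n$, so the terms are orthogonal. Unitarity gives $\sum_nq^n\|f_n\|^2=(1-q)^{-2M}$ for all $0\leq q<1$. Hence $\|f_n\|^2=\binom{2M+n-1}{n}$, which proves Eq.~\eqref{eq:nb}.

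Equation~\eqref{eq:orbit} has no term linear in $a$, so $K_-f_0=0$ for the total generator. The total Casimir operator therefore equals $M-M^2$ on $f_0$. It commutes with boosts and rotations, and so has the same value on every $f_n$. Since $\kappa=\frac12\langle C+J^2\rangle_0$,
\begin{equation}
\kappa=\tfrac12\left(L^2-M^2+M\right)\qquad\text{for }\ket{\Phi_{M,L}}.
\label{eq:kappaML}
\end{equation}

To bound the energy, substitute $\xi=T_\zeta(v)$, for which $\varrho=|v|$. Alice's marginal density becomes
\begin{equation}
\int|f_0|^2\,d^2\xi\propto(1-|\zeta|^2)^{2M-2}\int\frac{|v|^{2M-4}\,w(|v|)^2}{|1+\bar\zeta v|^{2M}}\,d^2v .
\end{equation}
The last integral is bounded in $\zeta$, because $w$ vanishes near $|v|=1$. By Eq.~\eqref{eq:energy}, the mean energy is at most a constant times $\int(1-|\zeta|^2)^{2M-3}d^2\zeta$, which is finite.

Similarly, $|\partial\varrho|\leq(1-|\zeta|^2)^{-1}$. The squared norms of $\partial f_0$ and $\bar\partial f_0$ are thus at most a constant times $\int(1-|\zeta|^2)^{2M-4}d^2\zeta$, which is finite for $M\geq2$. Hence Alice's generators have finite second moments. The same bounds hold for Bob by symmetry, and for every $f_n$ because $H_n$ is a polynomial.

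\section{Moments}
Put $Y=\frac12(e^{i\alpha}K_-+e^{-i\alpha}K_+)$. The commutation relations give $[J,X]=-Y$ and $[Y,X]=-J$. Integrating in $\eta$,
\begin{equation}
U^\dagger JU=\gamma\,(J-\beta Y).
\label{eq:Jprime}
\end{equation}
In a state of definite total OAM, a product of generators has zero expectation value unless it contains equally many factors $K_+$ and $K_-$. All terms linear in $Y_A$ or $Y_B$ alone therefore vanish, while $\langle Y_A^2\rangle_0=\kappa_A$ and $\langle Y_AY_B\rangle_0={\rm Re}(\chi e^{-i\delta})$. This proves Eq.~\eqref{eq:moments}. Applying Eq.~\eqref{eq:Jprime} to the total generators proves Eq.~\eqref{eq:width}.

The first bound in Eq.~\eqref{eq:kbounds} follows from
\begin{equation}
2\kappa=\langle K_+K_-\rangle_0+L=\langle K_-K_+\rangle_0-L .
\end{equation}
For the second, each pure product component of a separable state of definite $L$ must itself have total OAM $L$. Variances add in a product state, so its two factors have definite values $m_A$ and $m_B$, with $m_A+m_B=L$. Then $\chi=0$, and $C\geq0$ for each photon gives $\kappa=\kappa_A+\kappa_B\geq(m_A^2+m_B^2)/2\geq L^2/4$. Mixing preserves this bound.

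For $\ket{\Psi_\tau}$, Eq.~\eqref{eq:ladder} and the geometric series give
\begin{gather}
\langle J_A\rangle_0=\bar\ell,\qquad\langle J_A^2\rangle_0=-\langle J_AJ_B\rangle_0=2\kappa_A=2\kappa_B=(1+\tau^2)\,\bar\ell^{\,2},\nonumber\\
\chi=-\tfrac12(1-\tau^2)\sum_{m\geq1}m(m+1)\tau^{2m-1}=-\tau\bar\ell^{\,2}.
\label{eq:consts}
\end{gather}
Inserting these values in Eq.~\eqref{eq:extract} gives Eq.~\eqref{eq:gAB}.

For $\ket{\Phi_{L,L}}$ we have $K_-^Bf_0=-K_-^Af_0$, so $\chi=-\frac12\|K_-^Af_0\|^2$ is real. It is nonzero because
\begin{equation}
\|K_-^Af_0\|^2=\langle C_A\rangle_0+\langle J_A^2-J_A\rangle_0\geq\langle C_A\rangle_0=\left\|(1-|\zeta|^2)\,\bar\partial f_0\right\|^2>0 .
\end{equation}
The first inequality holds because $J_A$ has integer eigenvalues. The last holds because $f_0$ has compact support in $\zeta$ at fixed $\xi$, and so cannot be holomorphic.

\section{Fisher Information}
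\subsection{Optimality of the OAM Measurement}
The boost generator $iX$ has mean zero and variance $\kappa$. Hence $F_Q=4\kappa$ for pure states and $F_Q\leq4\kappa$ for mixed states \cite{qcrb}. For a pure state, let $\Psi_x(\eta)$ be the projection of the boosted state onto the outcome $x$. With a dot denoting $d/d\eta$, the Cauchy--Schwarz inequality gives
\begin{equation}
F=\sum_{P_x>0}\frac{\dot P_x^2}{P_x}=4\sum_{P_x>0}\frac{\big({\rm Re}\braket{\Psi_x|\dot\Psi_x}\big)^2}{\|\Psi_x\|^2}\leq4\sum_x\|\dot\Psi_x\|^2=F_Q .
\label{eq:CS}
\end{equation}
Equality holds exactly when every $\dot\Psi_x$ is a real multiple of $\Psi_x$.

Suppose that each $\Psi_x$ is a fixed vector times a real-valued analytic function of $\eta$. Equality can then fail only at isolated zeros of these functions, which form a countable set. We check this property for both families. By rotational symmetry we may take $\alpha=0$, so that the boost parameters are real.

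For $\ket{\Psi_\tau}$, the fixed vectors are $\ket m\ket{-n}$. The amplitudes found in Sec.~II\,B are real and analytic for real $a$ and $b$. With two rapidities, the same argument gives $\mathbf F_{ij}=4\,{\rm Re}\braket{X_i\Psi|X_j\Psi}=(\mathbf F_Q)_{ij}$ outside a set of measure zero. The entries are $4\kappa_A$, $4\kappa_B$ and $4\chi$, so Eq.~\eqref{eq:consts} gives Eq.~\eqref{eq:Fmatrix}. For a common rapidity, $F_Q$ is the sum of the four entries, $4\bar\ell^{\,2}(1-\tau)^2$.

For $\ket{\Phi_{M,L}}$, it suffices to record the sum $\ell$. By Eq.~\eqref{eq:orbit}, the vectors $f_n$ have the same closed span as the vectors $U_af_0$. This span is boost invariant, because two boosts compose to a boost and a rotation, and a rotation multiplies $f_0$ by a phase. It contains only one vector, up to scale, for each value of $\ell$, so the projections have fixed directions. The antiunitary map $f(\zeta,\xi)\mapsto\overline{f(\bar\zeta,\bar\xi)}$ fixes every $f_n$ and commutes with $U_a$ for real $a$. The amplitudes $\braket{f_{n'}|U_af_n}$ are therefore real. They are analytic because $U_af_n=H_n(T_a(\zeta),T_a(\xi))\,U_af_0$ is analytic in norm. Together with Eq.~\eqref{eq:kappaML}, this proves Eq.~\eqref{eq:F}.

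To obtain an estimator at a nonexceptional speed, pool all outcomes outside a large finite set. This gives a smooth multinomial model whose Fisher information is as close to $F$ as desired. The sample mean of $\ell/L$, or of $\ell_A/\bar\ell$, estimates $\gamma$ with an error of order $\nu^{-1/2}$. One Newton step on the log-likelihood from such a starting point is asymptotically normal, with the Cram\'er--Rao variance of that model \cite{lehmann}.

\subsection{Necessity of Entanglement}
Let $\psi$ be a one-photon state with $J\psi=\ell\psi$, and suppose that $F=F_Q$ for almost all $0<\eta<\eta_0$. The vector $\Pi_\ell e^{\eta X}\psi$ is continuously differentiable, and it is nonzero for small $\eta$. Equality in Eq.~\eqref{eq:CS} makes its direction constant. Thus $\Pi_\ell e^{\eta X}\psi=c(\eta)\psi$ for small $\eta\geq0$, with $c$ real.

For any smooth, compactly supported form $\varphi$ with $J\varphi=\ell\varphi$, it follows that $c(\eta)\braket{\varphi|\psi}=\braket{e^{-\eta X}\varphi|\psi}$. The right-hand side is smooth in $\eta$, and so $c$ is smooth. We differentiate twice at $\eta=0$ and use $\Pi_\ell X^2\varphi=-\frac12(C+\ell^2)\varphi$ to obtain
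\begin{equation}
\braket{C\varphi|\psi}=-\left[2\ddot c(0)+\ell^2\right]\braket{\varphi|\psi}.
\end{equation}
Both sides vanish for test forms of any other OAM. Hence $\psi$ is a square-integrable weak eigenvector of $C$.

We now use two published facts. The Hodge Laplacian of a complete manifold is essentially self-adjoint on smooth forms of compact support \cite{chernoff}. On square-integrable one-forms on the hyperbolic plane, its only eigenvalue is zero \cite{donnelly}. Applied at almost every $k_z$, they give $C\psi=0$. By Eq.~\eqref{eq:casimir}, $f$ is then holomorphic and $\tilde f$ antiholomorphic. The condition $J\psi=\ell\psi$ leaves only the mode $\ket\ell$ of Eq.~\eqref{eq:modes}, multiplied by a profile in $k_z$. Its mean energy is infinite.

In a pure product state of definite total OAM, each factor has definite OAM. The information $F$ in the joint spectrum and $F_Q$ are both sums over the two photons. Equality for the pair forces equality for each photon, and so the mean energy of the pair is infinite.

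\section{The Contracted-Hologram Model}
\subsection{Precision}
Suppose first that each detected pair supplies one sample of the normalised distribution $P_\ell\propto q^{|\ell|}$ on even $\ell$. Its second moment is $8q^2/(1-q^2)^2=(\gamma^2-1)^2/(2\gamma^2)$, and $d\ln q/d\gamma=2/(\gamma^2-1)$. The Fisher information for $\gamma$ is therefore
\begin{equation}
F_\gamma=\frac{4\,{\rm Var}|\ell|}{(\gamma^2-1)^2}\leq\frac{4\langle\ell^2\rangle}{(\gamma^2-1)^2}=\frac2{\gamma^2}.
\end{equation}

Suppose instead that settings are scanned one at a time. A setting with $|\ell_A+\ell_B|=2j>0$ gives a coincidence with probability $P=\epsilon q^{2j}$, where $\epsilon\leq1$ is independent of $\gamma$. The other settings carry no information. Write $q=e^{-\lambda}$, so that $\sinh\lambda=2\gamma/(\gamma^2-1)$. Using $j\sinh\lambda\leq\sinh j\lambda$,
\begin{equation}
F_\gamma=\frac{P}{1-P}\,\frac{4j^2\sinh^2\lambda}{\gamma^2}\leq\frac{4\sinh^2j\lambda}{\gamma^2\,(e^{2j\lambda}-1)}=\frac{1-q^{2j}}{\gamma^2}.
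\end{equation}
In both cases, unbiased estimators satisfy $\Delta\gamma^2\geq\gamma^2/(2\nu)$.

\subsection{Unequal Velocities}
For motion at azimuth $\alpha$, the hologram angle of Ref.~\cite{source} satisfies $\tan(\phi'-\alpha)=\gamma\tan(\phi-\alpha)$. With $Z=e^{2i(\phi-\alpha)}$, this gives
\begin{equation}
e^{-i\ell\phi'}=e^{-i\ell\phi}\,(1-qZ)^{\ell/2}(1-q/Z)^{-\ell/2}=e^{-i\ell\phi}\sum_{j\in\mathbb Z}G^\ell_j(q)\,Z^j .
\end{equation}
Multiplying the two absolutely convergent binomial series, we find for $j\geq0$
\begin{equation}
G_j^\ell(q)=\frac{(-\ell/2)_j}{j!}\,q^j\,{}_2F_1\!\left(j-\tfrac\ell2,\tfrac\ell2;j+1;q^2\right),\qquad G^\ell_{-j}=G^{-\ell}_j ,
\end{equation}
where $(\cdot)_j$ is the rising factorial. The overlap $(2\pi)^{-1}\int_0^{2\pi}e^{-i\ell_A\phi_A'-i\ell_B\phi_B'}d\phi$ vanishes unless $h=(\ell_A+\ell_B)/2$ is an integer. In that case,
\begin{equation}
P_{\ell_A\ell_B}\propto\Big|\sum_{j\in\mathbb Z}G_j^{\ell_A}(q_A)\,G_{h-j}^{\ell_B}(q_B)\,e^{-2ij\delta}\Big|^2 .
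\end{equation}
For equal velocities the sum equals $G_h^{2h}(q)=(-q)^{|h|}$, which recovers Eq.~\eqref{eq:old}. When Alice is at rest, as in Ref.~\cite{mahdavifar}, it reduces to the single term $G_h^{\ell_B}(q_B)$.

\end{document}
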